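\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[On-Line Alternating Selection]{On-Line Selection of an Alternating Subsequence: \\ A Short Proof of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the central limit theorem of Arlotto and Steele for the length of an alternating subsequence that is selected on-line by the optimal policy. One explicit potential function replaces the whole study of the finite-horizon value and threshold functions. The proof covers all policies whose mean is within $o(\sqrt n)$ of the optimum, and it leads to a closed form for the limiting variance.
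\end{abstract}

\maketitle

\section{Introduction}

Independent random variables $X_1, X_2, \ldots, X_n$ with a continuous distribution function $F$ are revealed one at a time, and each must be kept or discarded before the next one is seen. The values that are kept have to alternate:
$$
X_{\theta_1} < X_{\theta_2} > X_{\theta_3} < \cdots .
$$
Formally, a \emph{feasible policy} is an increasing sequence of selection times $\theta_1, \theta_2, \ldots$ that obey this constraint and are stopping times for the filtration $\F_i = \sigma\{X_1, \ldots, X_i\}$. We write $\Pi$ for the class of feasible policies, $A^o_n(\pi)$ for the number of values that $\pi$ has kept by time $n$, and
$$
m_n = \sup_{\pi \in \Pi} \E[A^o_n(\pi)].
$$
\citet{ACSS} showed that the supremum is attained by a policy $\pi^*_n$ and that $m_n = (2-\sqrt 2)n + O(1)$. \citet{AS14} then proved that $A^o_n(\pi^*_n)$ is asymptotically normal. Their theorem is the case $\pi_n = \pi^*_n$ of the following result.

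\begin{theorem}[Central Limit Theorem for Optimal and Nearly Optimal Policies]\label{th:clt}
There is a constant $0 < \sigma^2 < \infty$ such that, for any policies $\pi_n \in \Pi$ with $m_n - \E[A^o_n(\pi_n)] = o(\sqrt n)$,
$$
\frac{A^o_n(\pi_n) - (2-\sqrt 2)n}{\sqrt n} \Longrightarrow N(0,\sigma^2) \qquad \text{as } n \to \infty.
$$
\end{theorem}

Our proof assumes no earlier result on alternating subsequences. Beyond elementary probability, it needs only the central limit theorem for stationary ergodic martingale differences. It also expresses $\sigma^2$ as the variance of a single explicit random variable, and this lets us answer the question of a closed form that was left open by \citet{AS14}.

\begin{theorem}[Value of the Limiting Variance]\label{th:variance}
The constant in Theorem \ref{th:clt} is
$$
\sigma^2 = 11 - 8\sqrt 2 + \frac{\log(1+\sqrt 2)}{\sqrt 2} = 0.30951\ldots.
$$
\end{theorem}

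For comparison, the simulations in that paper gave $0.3096$, with a standard error of about $0.0006$.

\subsection*{Background: Earlier Proofs and Related Ideas}

The original proof examines the Bellman recursion through a series of inductions. These give diminishing-returns inequalities, derivative bounds, and finally the uniform convergence of the optimal thresholds. The optimal policy is then compared in $L^2$ with its stationary limit, and a separate renewal argument shows that $\sigma^2>0$. Later, \citet{AS16} obtained asymptotic normality from an extension of Dobrushin's theorem for non-homogeneous Markov chains. That proof still takes its information about the optimal thresholds from the earlier analysis.

We follow instead the martingale method of \citet{Mandl73,Mandl74} for controlled chains with finitely many states. In that method, a solution of the average-reward equation is used to split the total reward into a linear term, a martingale, a bounded term, and a charge for departures from a stationary rule. What we add is a bounded potential for the alternating problem under which \emph{every} departure has a definite price. A good policy can then afford only $o(n)$ departures, and this is all that we need to know about it.

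Several other ingredients are borrowed, although each is verified below. The reflection of the state, the stationary rule, and its uniform invariant law are due to \citet{ACSS}. On the middle part of its domain, our potential has the derivative that one gets by setting the discount factor equal to one in their formula for the derivative of the discounted value function. The plan of making an $L^2$ comparison with a coupled stationary process comes from \citet{AS14}.

Regret bounds have also been used by \citet{AKX} to carry a central limit theorem from a heuristic to the optimal policy in a knapsack problem. Their transfer goes through the off-line optimum. That route is closed here, since the longest alternating subsequence grows at the strictly larger rate $2n/3$ \citep[see][]{Stanley}.

\subsection*{Organization of the Argument}

Section \ref{se:formulation} describes an arbitrary policy in terms of one state variable. Section \ref{se:potential} introduces the potential and shows that the centered number of selections is nearly a martingale. Section \ref{se:stationary} treats a stationary version of this martingale, and Section \ref{se:close} compares the two, which completes the proof of Theorem \ref{th:clt}. The integral that gives Theorem \ref{th:variance} is evaluated in Section \ref{se:variance}.

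\section{One-Variable Formulation}\label{se:formulation}

Fix $n$ and $\pi \in \Pi$, and let $I_i$ be the indicator of the event that $X_i$ is selected, so $I_i$ is $\F_i$-measurable. We take $Y_0 = 0$, and for $1 \leq i \leq n$ we put
$$
Z_i = \begin{cases}
F(X_i) & \text{if $I_1 + \cdots + I_{i-1}$ is even}\\
1-F(X_i) & \text{if $I_1 + \cdots + I_{i-1}$ is odd,}
\end{cases}
\qquad
Y_i = \begin{cases}
Z_i & \text{if $I_i = 1$}\\
Y_{i-1} & \text{if $I_i = 0$.}
\end{cases}
$$
The parity is known at time $i-1$, and both $F(X_i)$ and $1-F(X_i)$ are uniform on $[0,1]$. Hence, whatever the policy, $Z_i$ is uniform and independent of $\F_{i-1}$.

We discard the null event on which two of the values $F(X_i)$ coincide or one of them equals $1$. The alternation constraint is then equivalent to the requirement
\begin{equation}\label{eq:feasible}
I_i = 1 \quad \text{only if} \quad Z_i < 1 - Y_{i-1}.
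\end{equation}
Indeed, \eqref{eq:feasible} does not restrict the first selection. If $X_j$ is the latest selection before time $i$, the inequality reads $F(X_i) > F(X_j)$ after an odd number of selections, and it reads $F(X_i) < F(X_j)$ after an even number.

\section{A Potential and the Price of a Departure}\label{se:potential}

From now on we use the constants
$$
a = 1 - 1/\sqrt 2, \qquad b = 1-a = 1/\sqrt 2, \qquad \mu = 2a = 2 - \sqrt 2,
$$
and we define the \emph{potential} $h$ by
$$
h(y) = \begin{cases}
1 & \text{if } 0 \leq y \leq a\\[2pt]
\dfrac12 \log \dfrac{y(1-y)}{ab} + \dfrac{1}{2a} - \dfrac{1}{2(1-y)} & \text{if } a \leq y \leq b\\[8pt]
b-y & \text{if } b \leq y \leq 1.
\end{cases}
$$
Since $1/a - 1/b = 2$, the three pieces join continuously. For $a<y<b$ we have
\begin{equation}\label{eq:h-prime}
h'(y) = \frac{1}{2y} - \frac{1}{2(1-y)} - \frac{1}{2(1-y)^2} = \frac{2(1-y)^2 - 1}{2y(1-y)^2} < 0.
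\end{equation}
Thus $-a \leq h \leq 1$, and $h$ is positive on $[0,b)$ and negative on $(b,1]$. We pair $h$ with the \emph{threshold}
$$
t(y) = \begin{cases}
\min\{b, 1-y\} & \text{if } 0 \leq y \leq b\\
\mu/(2+y-b) & \text{if } b \leq y \leq 1.
\end{cases}
$$
Because $\mu/3 > 1/6$, and because $(a-s)(2+s) \leq 2a$ for $s = y-b \geq 0$, we have
\begin{equation}\label{eq:t-bounds}
1/6 < t(y) \leq b \ \text{ for all } y, \qquad \text{and} \qquad t(y) \geq 1-y \ \text{ for } y \geq a.
\end{equation}

A selection that moves the state from $y$ to $z$ earns one unit and changes the potential by $h(z) - h(y)$. If one accepts exactly the values below the threshold, the combined gain is
$$
w(y,z) = \{1 + h(z) - h(y)\}\, \1(z < t(y)).
$$
Here $0 \leq w \leq 3$, since $h(z)>0$ whenever $z < t(y)$. The functions $h$ and $t$ were chosen to make the mean gain the same in every state.

\begin{lemma}[Constant Mean Gain]\label{lm:gain}
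For all $y \in [0,1]$, we have $\int_0^1 w(y,z)\, dz = \mu$.
\end{lemma}

\begin{proof}
Call the integral $\Phi(y)$. If $y \geq b$, then $t(y) \leq a$, so $h(z)=1$ for $z<t(y)$ and $\Phi(y) = t(y)(2+y-b) = \mu$. On $[a,b]$ we have
$$
\Phi(y) = \int_0^{1-y} \{1 + h(z) - h(y)\}\, dz,
$$
and in the interior of this interval \eqref{eq:h-prime} gives
\begin{align*}
\Phi'(y) &= -1 + \{h(y) - h(1-y)\} - (1-y)h'(y)\\
&= -1 + \Big\{\frac{1}{2y} - \frac{1}{2(1-y)}\Big\} - \Big\{\frac{1}{2y} - 1 - \frac{1}{2(1-y)}\Big\} = 0.
\end{align*}
Hence $\Phi = \Phi(b) = \mu$ on $[a,b]$. Finally, $h$ and $t$ are constant on $[0,a]$, so there we have $\Phi = \Phi(a) = \mu$.
\end{proof}

We now return to the policy $\pi$. We let $J_i = \1(Z_i < t(Y_{i-1}))$, and we say that $\pi$ makes a \emph{departure} at time $i$ if $I_i \neq J_i$. When $Y_{i-1} > b$, the threshold may call for a selection that \eqref{eq:feasible} forbids. This does no harm, since $J_i$ serves only for bookkeeping. We set
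$$
r_i = (J_i - I_i)\{1 + h(Z_i) - h(Y_{i-1})\},
$$
and we consider the sums
$$
R_n = \sum_{i=1}^n r_i \qquad \text{and} \qquad M_n = \sum_{i=1}^n \{w(Y_{i-1}, Z_i) - \mu\}.
$$
By Lemma \ref{lm:gain}, the summands of $M_n$ are martingale differences.

\begin{lemma}[Price of a Departure]\label{lm:price}
For every $\pi \in \Pi$, we have the identity
\begin{equation}\label{eq:decomposition}
A^o_n(\pi) - \mu n = M_n - R_n + 1 - h(Y_n)
\end{equation}
and the bounds
\begin{equation}\label{eq:price}
r_i \geq |h(Z_i)|\, \1(I_i \neq J_i) \qquad \text{for } 1 \leq i \leq n.
\end{equation}
\end{lemma}

\begin{proof}
For either value of $I_i$, the definitions give
$$
I_i + h(Y_i) - h(Y_{i-1}) = I_i \{1 + h(Z_i) - h(Y_{i-1})\} = w(Y_{i-1}, Z_i) - r_i.
$$
Summing over $i$ and using $h(Y_0) = 1$, we get \eqref{eq:decomposition}.

The bound \eqref{eq:price} is trivial if $I_i = J_i$. If $J_i = 1$ and $I_i = 0$, then $Z_i < b$, and $h(Y_{i-1}) \leq 1$ gives $r_i \geq h(Z_i) = |h(Z_i)|$. If $J_i = 0$ and $I_i = 1$, then \eqref{eq:feasible} gives $t(Y_{i-1}) \leq Z_i < 1 - Y_{i-1}$, and by \eqref{eq:t-bounds} this forces $Y_{i-1} < a$. In that case $h(Y_{i-1}) = 1$ and $Z_i \geq t(Y_{i-1}) = b$, so $r_i = -h(Z_i) = |h(Z_i)|$.
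\end{proof}

\begin{corollary}[Expected Total Price]\label{cor:total}
For every $\pi \in \Pi$, we have
$$
\E[R_n] \leq m_n - \E[A^o_n(\pi)] + 2.
$$
\end{corollary}

\begin{proof}
Taking expectations in \eqref{eq:decomposition}, we find
\begin{equation}\label{eq:mean}
\mu n \leq \E[A^o_n(\pi)] + \E[R_n] \leq \mu n + 1 + a.
\end{equation}
Let $\pi_\infty$ be the policy that selects $X_i$ exactly when $Z_i < \min\{b, 1-Y_{i-1}\}$. It is feasible by \eqref{eq:feasible}, and its state stays in $[0,b]$, so it never makes a departure. The first inequality of \eqref{eq:mean}, applied to $\pi_\infty$, therefore shows that $\mu n \leq m_n$. The second inequality, applied to $\pi$, then gives the claim.
\end{proof}

Since $R_n \geq 0$, we have also shown in passing that $\mu n \leq m_n \leq \mu n + 1 + a$.

\section{The Central Limit Theorem for a Stationary Martingale}\label{se:stationary}

We extend $Z_1, \ldots, Z_n$ to a sequence $\{Z_i : i \in \Z\}$ of independent uniform variables, taking the new terms to be independent of $\F_n$. We want a stationary solution of the recursion
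\begin{equation}\label{eq:recursion}
Y'_i = \begin{cases}
Z_i & \text{if } Z_i < t(Y'_{i-1})\\
Y'_{i-1} & \text{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:t-bounds}, a value below $1/6$ is accepted in every state, so the familiar device of coupling from the past applies. Given $i$, there is almost surely a last $j \leq i$ with $Z_j < 1/6$. We start from the state $Z_j$ at time $j$, and we run \eqref{eq:recursion} up to time $i$ to define $Y'_i$. The resulting sequence satisfies \eqref{eq:recursion} for all $i \in \Z$, and $Y'_i$ is a fixed measurable function of $(Z_i, Z_{i-1}, \ldots)$. We then put
$$
d_i = w(Y'_{i-1}, Z_i) - \mu \qquad \text{and} \qquad M'_n = d_1 + \cdots + d_n.
$$
The law of the sequence $\{d_i\}$ depends neither on the policy nor on the horizon.

\begin{proposition}[Central Limit Theorem for $M'_n$]\label{pr:stationary}
The constant $\sigma^2 = \E[d_1^2]$ is positive and finite, and $M'_n/\sqrt n \Longrightarrow N(0,\sigma^2)$ as $n \to \infty$.
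\end{proposition}

\begin{proof}
We use the theorem of \citet{Billingsley}: if $\{d_i\}$ is stationary and ergodic, with $\E[d_1^2] < \infty$ and $\E[d_i \,|\, d_1, \ldots, d_{i-1}] = 0$ for all $i \geq 1$, then $(d_1 + \cdots + d_n)/\sqrt n$ converges in distribution to $N(0, \E[d_1^2])$.

Our sequence is bounded. It is stationary and ergodic because it is obtained by applying one function to the shifts of an i.i.d.\ sequence. Lemma \ref{lm:gain} gives $\E[d_i \,|\, Z_j,\, j < i] = 0$, so the theorem applies. Finally, $d_1 = -\mu$ whenever $Z_1 \geq b$, so $\sigma^2 \geq a\mu^2 > 0$.
\end{proof}

\section{$M_n$ and $M'_n$ are Close in $L^2$}\label{se:close}

The processes $\{Y_i\}$ and $\{Y'_i\}$ can separate only at a departure, and they soon meet again. Since martingale differences are orthogonal, it is enough to count the times at which they are apart.

\begin{lemma}[$L^2$-Comparison]\label{lm:L2}
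For every $\pi \in \Pi$ and every $\epsilon > 0$, we have
$$
\E[(M_n - M'_n)^2] \leq 54 \left\{ 1 + n\, \P(|h(Z_1)| \leq \epsilon) + \epsilon^{-1} \E[R_n] \right\}.
$$
\end{lemma}

\begin{proof}
Let $\G_i$ be the $\sigma$-field generated by $\F_i$ and $\{Z_j : j \leq 0\}$. For $1 \leq i \leq n$, both $Y_{i-1}$ and $Y'_{i-1}$ are $\G_{i-1}$-measurable, while $Z_i$ is $\G_i$-measurable and independent of $\G_{i-1}$. By Lemma \ref{lm:gain}, the terms $w(Y_{i-1}, Z_i) - w(Y'_{i-1}, Z_i)$ of $M_n - M'_n$ are therefore martingale differences. They are at most $3$ in absolute value, and they vanish when $Y_{i-1} = Y'_{i-1}$. With $p_i = \P(Y_i \neq Y'_i)$, we thus have
\begin{equation}\label{eq:orthogonal}
\E[(M_n - M'_n)^2] \leq 9 \sum_{i=0}^{n} p_i.
\end{equation}

If $I_i = J_i$, then $Y_i$ is obtained from $Y_{i-1}$ by the rule \eqref{eq:recursion}. In this case $Y_i = Y'_i$ unless both $Y_{i-1} \neq Y'_{i-1}$ and $Z_i \geq 1/6$. These two events are independent, so
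$$
p_i \leq (5/6)\, p_{i-1} + \P(I_i \neq J_i).
$$
We sum over $1 \leq i \leq n$, add $p_0 \leq 1$, and rearrange to get
\begin{equation}\label{eq:apart}
\sum_{i=0}^n p_i \leq 6 \Big\{ 1 + \sum_{i=1}^n \P(I_i \neq J_i) \Big\}.
\end{equation}
By \eqref{eq:price}, a departure at time $i$ requires $|h(Z_i)| \leq \epsilon$ or $r_i > \epsilon$. Since $r_i \geq 0$, Markov's inequality gives
$$
\P(I_i \neq J_i) \leq \P(|h(Z_1)| \leq \epsilon) + \epsilon^{-1}\E[r_i],
$$
and the lemma follows from \eqref{eq:orthogonal} and \eqref{eq:apart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
For each $n$, take $\pi = \pi_n$. Corollary \ref{cor:total} gives $\E[R_n] = o(\sqrt n)$, so by Lemma \ref{lm:L2},
$$
\limsup_{n \to \infty}\, n^{-1} \E[(M_n - M'_n)^2] \leq 54\, \P(|h(Z_1)| \leq \epsilon).
$$
The right side tends to zero with $\epsilon$, because $h$ vanishes only at $b$. Now write \eqref{eq:decomposition} as
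$$
\frac{A^o_n(\pi_n) - \mu n}{\sqrt n} = \frac{M'_n}{\sqrt n} + \frac{M_n - M'_n}{\sqrt n} - \frac{R_n}{\sqrt n} + \frac{1 - h(Y_n)}{\sqrt n}.
$$
Since $R_n \geq 0$ and $h$ is bounded, each of the last three terms tends to zero in $L^1$. Proposition \ref{pr:stationary} completes the proof.
\end{proof}

\section{The Variance in Closed Form}\label{se:variance}

The evaluation of $\sigma^2$ rests on a symmetry. For states $y<b$, the rule \eqref{eq:recursion} accepts $z$ exactly when $(y,z)$ lies in
$$
T = \{(y,z) \in [0,b)^2 : y + z < 1\},
$$
and this set is unchanged when the two coordinates are swapped.

\begin{lemma}[Stationary Law]\label{lm:uniform}
The variable $Y'_0$ is uniform on $[0,b]$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,b]$ and independent of $\{Z_i\}$. The density of $(U,Z_1)$ is constant on $T$, so $U$ and $Z_1$ have the same conditional law given that $(U,Z_1) \in T$. Hence a step of \eqref{eq:recursion} preserves the law of $U$. If we start \eqref{eq:recursion} from $U$ at time $0$, the state at time $i$ is thus uniform on $[0,b]$, and it equals $Y'_i$ with probability at least $1 - (5/6)^i$. Since $Y'_i$ has the law of $Y'_0$, we finish by letting $i \to \infty$.
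\end{proof}

\begin{proof}[Proof of Theorem \ref{th:variance}]
Let $D(y,z) = h(z) - h(y)$. The symmetry of $T$ gives $\iint_T D = 0$, so by Lemma \ref{lm:gain} the area of $T$ is $\iint_T (1+D) = b\mu$. Lemma \ref{lm:uniform} then tells us that
\begin{equation}\label{eq:sigma}
\sigma^2 = \frac1b \iint_T (1+D)^2 - \mu^2 = \mu - \mu^2 + \frac1b \iint_T D^2.
\end{equation}
By Lemma \ref{lm:gain} we also have $\int_0^{t(y)} D(y,z)\, dz = \mu - t(y)$, so a second use of symmetry gives
$$
\iint_T D^2 = -2 \iint_T h(y) D(y,z)\, dz\, dy = 2\int_0^b h(y)\{t(y) - \mu\}\, dy.
$$
To integrate by parts, we set $K(y) = 2\int_0^y \{t(u) - \mu\}\, du$. Since $\int_0^b t(u)\,du$ is the area of $T$, we have $K(0) = K(b) = 0$, and therefore
$$
\iint_T D^2 = -\int_a^b K(y) h'(y)\, dy.
$$
On $[a,b]$, the conditions $K'(y) = 2(1-y-2a)$ and $K(b)=0$ give $K(y) = a^2 - (1-y-2a)^2$. With $\kappa = 4a - 3a^2$, formula \eqref{eq:h-prime} now yields
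$$
-2K(y)h'(y) = 2y - 4 + 8a + \frac{\kappa}{1-y} + \frac{1-\kappa}{y} - \frac{3a^2}{(1-y)^2}.
$$
We integrate over $[a,b]$, using $a+b=1$, $1/a - 1/b = 2$, and $b/a = 1+\sqrt 2$, to get
$$
2\iint_T D^2 = (8a-3)(b-a) + \log\frac ba - 6a^2 = 15\sqrt 2 - 22 + \log(1+\sqrt 2).
$$
Since $2b = \sqrt 2$ and $\mu - \mu^2 = 3\sqrt 2 - 4$, substitution in \eqref{eq:sigma} gives the stated value.
\end{proof}

\section{Some Closing Perspective}

Optimality entered the proof only through the inequality $m_n \geq \E[A^o_n(\pi_\infty)]$. This is enough because the potential separates two effects of a departure. The effect on the drift always has the same sign, so it is controlled by the mean. The effects on the martingale are orthogonal, so $o(n)$ departures change it by only $o(\sqrt n)$. At no point did we need the optimal policy to be unique, Markovian, or of threshold type.

The choice that required care was that of $h$ on $(b,1]$. There the average-reward equation has the exact solution $2 - \mu/(1-y)$, which is unbounded. A constant extension would be bounded, but it would let a policy accept values above $b$ at no immediate price. The linear extension avoids both difficulties. The matching threshold $t$ keeps the mean gain constant and stays away from zero, so the coupling works from every state. A relaxation of this kind may also help in other finite-horizon decision problems where the stationary problem can be solved but some states are hard to leave.

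\end{document}
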